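\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}

\title{Relativistic GPS in 4 dimensions: uniqueness of self-location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a relativistic positioning system in dimension 3+1 can determine its own orbits and the gravitational field from clock readings alone. No weak field approximation or synchronization is used.

In a Schwarzschild field, twelve one-way signals between two freely falling clocks generically determine the mass, both orbits and both clock origins, up to isometry. Uniqueness is global among stable bound orbits, and the signals may be sent within an arbitrarily short interval. Eleven generic signals leave an open set of constellations ambiguous.

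With three satellites the form of the metric need not be assumed. In a stationary spacetime, under a condition on its Killing fields, clocks on non-resonant quasi-periodic orbits that sweep open regions determine the metric on those regions. For a Kerr black hole they determine the mass, the spin and the orbits.
\end{abstract}

\section{Introduction}

Carloni, Fatibene, Ferraris, McLenaghan and Orizzonte \cite{CFFMO}, continuing a model in dimension 1+1 \cite{rPS}, proposed a relativistic positioning system (rPS) with no control segment. Three freely falling clocks move in the equatorial plane of a Schwarzschild spacetime and exchange light signals. Their orbital parameters are found by minimizing a sum $\chi^2$ of squared residuals. The evidence that this works is numerical: a minimizer started near the true parameters returns to them. The authors point out that the minimum needs to be isolated, and suggest that the same method could handle an unknown mass, the Kerr metric and more general fields.

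All of this depends on one question: {\it can two different constellations, possibly in different gravitational fields, produce the same clock readings?} If they can, a perfect fit may still give the user a wrong position. We give three answers.

\begin{itemize}
\item In Schwarzschild spacetime of dimension 3+1, a pair of satellites and the mass are described by 11 parameters. Generically, twelve signals make the true parameters the only zero of $\chi^2$, and a non-degenerate one. Eleven signals are not enough (Theorem \ref{twelve}).
\item In a stationary spacetime, three satellites on suitable invariant tori determine the metric on the regions they sweep. No field equations and no parametric model of the metric are used (Theorem \ref{field}).
\item In Kerr spacetime, and in the 2+1 model of \cite{CFFMO} with unknown mass, almost every triple of satellites is determined by its signals, together with the black hole parameters (Theorem \ref{kerr}).
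\end{itemize}

Self-location has also been studied by other authors. \v Cade\v z, Kosti\'c, Delva and Carloni \cite{ABC} proposed recovering orbital constants from the proper times exchanged by a pair of satellites. In \cite{Kostic} this is done numerically in dimension 3+1, with perturbations, from 433 signals and an initial guess within a few kilometres. Our one-way protocol is the one used there. The Newtonian problem with range data is treated in \cite{Qin}, and the mass is recovered from stationary emitters in dimension 1+1 in \cite{Coll}. We know of no earlier proof of global uniqueness for orbiting clocks in dimension 2+1 or 3+1.

Measuring the metric with a satellite system was proposed in \cite{Tarantola}; see \cite{Nayeri} for a recent review and the linearized problem. The closest theorem is due to Kurylev, Lassas and Uhlmann \cite{KLU}, who recover the conformal class of an open set of sources from light observations in a known open set. A local inversion in a supplied coordinate system is given in \cite{Churilov}. Here the data are finitely many functions of one variable, and no part of the geometry is known. We use recurrence of the orbits to turn these functions into observations on open sets, and then adapt the light cone argument of \cite{KLU}.

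\medskip
Section 2 describes satellites and the recurrence argument, and Section 3 describes light rays in Schwarzschild spacetime. In Section 4 we determine a pair of satellites from its signals, and in Section 5 we count the signals needed. Section 6 treats a general stationary field and Section 7 the Kerr field. Section 8 discusses what remains open. Appendix A shows that eleven signals fail, and Appendix B lists the local isometries used in Section 7.

\section{Satellite constellation}

We set $G=c=1$ and use signature $(-,+,\dots,+)$. Isometries always preserve time orientation. Primes label a second spacetime or constellation and never denote derivatives.

A {\it stationary spacetime} is a smooth globally hyperbolic spacetime $\mathcal M=\R\times\mathcal S$ of dimension $n\ge3$ in which $\partial_t$ is Killing and $t$ increases strictly along future causal curves. Writing $p\ll q$ for $q\in I^+(p)$, we also require that every compact $C\subset\mathcal S$ has a time $T_C$ with
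\begin{equation}\label{access}
(t,\mathbf x)\ll(t+T,\mathbf y)\qquad\text{for all }\mathbf x,\mathbf y\in C,\quad T\ge T_C .
\end{equation}
This holds if $\mathcal S$ is connected and $\partial_t$ is timelike. It also holds in the Kerr exterior, where a timelike curve can leave the ergoregion, wait outside, and go back in.

We write $p\to q$ when $q\in J^+(p)\setminus I^+(p)$, that is, when $q$ receives the first signal from $p$. This relation is closed. For $p\neq q$ it implies that a light ray joins $p$ to $q$.

\begin{defn}
A satellite consists of a space $W=\R\times\R^m$, a smooth map
\[
X:W\longrightarrow\mathcal M,\qquad X(u,\theta)=(u+\eta(\theta),\mathbf x(\theta)),
\]
with $\eta$ and $\mathbf x$ periodic under $2\pi\Z^m$, and a constant vector $V=\Gamma(1,\Omega)$, $\Gamma>0$, such that $dX(V)$ is everywhere a future unit timelike vector. Its worldline is $\gamma(\tau)=X(\tau V)$, and $\tau$ is its clock reading.
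\end{defn}

This is the form that stable bound geodesics of Schwarzschild and Kerr take in action-angle variables \cite{HF}. The components of $\Omega$ are the orbital frequencies with respect to $t$.

For a constellation $\gamma_1,\dots,\gamma_N$ we put $W=\bigoplus W_i$ and $\Omega=(\Omega_1,\dots,\Omega_N)$. The constellation is {\it non-resonant} if the components of $\Omega$ are independent over $\Q$. The data of the link $(i,j)$ form the {\it arrival function} $f_{ij}$: the number $f_{ij}(s)$ is the unique $\sigma$ with $\gamma_i(s)\to\gamma_j(\sigma)$. We have $\gamma_i(s)\ll\gamma_j(\sigma)$ exactly when $\sigma>f_{ij}(s)$.

A long record of signals also contains the records for other initial phases. This is the classical passage to the hull of a quasi-periodic function.

\begin{lem}\label{hull}
Let two constellations have the same arrival functions on a set of links that connects all satellites. Then $\Gamma_i'=\lambda\Gamma_i$ for a single $\lambda>0$. Let $\fh$ be the smallest rational subspace of the joint angle space that contains $(\Omega,\lambda\Omega')$, and set
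\[
H=\fh+\sum_i\R(V_i,V_i')\subset W\oplus W'.
\]
For every $(w,w')\in H$ and each of these links,
\begin{equation}\label{same}
X_i(w_i)\to X_j(w_j)\iff X_i'(w_i')\to X_j'(w_j'),
\end{equation}
and the same holds with $\ll$ in place of $\to$. If the first constellation is non-resonant, $\fh$ projects onto its angle space and $H$ projects onto $W$.
\end{lem}

\begin{proof}
By (\ref{access}) the flight times are bounded, so $f_{ij}(s)-s\Gamma_i/\Gamma_j$ is bounded. Hence $\Gamma_i/\Gamma_j=\Gamma_i'/\Gamma_j'$, which gives $\lambda$.

Let $(\theta,\theta')\in\fh$. By Kronecker's theorem there are $s_k\to\infty$ such that $s_k(\Omega,\lambda\Omega')$ tends to $(\theta,\theta')$ modulo $2\pi$. Shift the origin of the $i$-th clock by $s_k/\Gamma_i$ in both constellations, and translate them in time by $-s_k$ and $-\lambda s_k$ respectively. The worldlines converge to
\[
X_i\big((0,\theta_i)+\tau V_i\big),\qquad X_i'\big((0,\theta_i')+\tau V_i'\big).
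\]
Both shifted constellations have the arrival functions $f_{ij}(s+s_k/\Gamma_i)-s_k/\Gamma_j$, which are bounded in $k$. Since $\to$ is closed, the two limits have equal arrival functions. This gives (\ref{same}) and its version for $\ll$. Finally, the projection of $\fh$ is a rational subspace containing $\Omega$, which proves the last statement.
\end{proof}

\section{Light rays description}

Consider the Schwarzschild exterior
\[
g=-A\,dt^2+A^{-1}dr^2+r^2\,d\mathbf n\cdot d\mathbf n,\qquad A=1-2M/r,\quad \mathbf n\in S^2 .
\]
A light ray lies in a plane through the centre. It is a geodesic, with arc length $t$, of the optical metric $A^{-2}dr^2+A^{-1}r^2d\psi^2$ of that plane. This metric is complete and has curvature $-2Mr^{-3}(1-3M/2r)<0$ \cite{GW}.

Let $\psi$ range over $\R$. By the Cartan--Hadamard theorem, exactly one ray joins $(r_1,0)$ to $(r_2,\psi)$. Its flight time $D(r_1,r_2,\psi)$ is even in $\psi$, and analytic when the end points differ. The first variation formula gives $\partial_\psi D=b$, where $b=A^{-1}r^2d\psi/dt$ is the impact parameter. In particular $\partial_\psi D>0$ for $\psi>0$, so the first signal obeys
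\begin{equation}\label{link}
t_2-t_1=D\big(r_1,r_2,\arccos(\mathbf n_1\cdot\mathbf n_2)\big).
\end{equation}

We need a uniform version of the familiar fact that each extra turn around a black hole delays a signal by about one period of the photon orbit \cite{BM}. Put $b_*=3\sqrt3\,M$.

\begin{lem}\label{delay}
As $\psi\to\infty$, $D(r_1,r_2,\psi+2\pi)-D(r_1,r_2,\psi)$ tends to $2\pi b_*$, uniformly for $r_1,r_2>3M$.
\end{lem}

\begin{proof}
It suffices to bound $\psi$ on the rays with $|b-b_*|\ge\epsilon$. With $v=1/r$,
\[
(dv/d\psi)^2=b^{-2}-(v^2-2Mv^3),\qquad d^2v/d\psi^2=-(1-3Mv)v .
\]
The maximum of $v^2-2Mv^3$ for $v>0$ is $b_*^{-2}$, at $v=1/3M$. If $b\le b_*-\epsilon$, then $|dv/d\psi|$ has a positive lower bound while $0<v<1/2M$, so $\psi$ is bounded. If $b\ge b_*+\epsilon$, the ray stays in $3Mv\le1-\delta$ for some $\delta(\epsilon)>0$. Sturm comparison then gives $\psi\le\pi/\sqrt\delta$.
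\end{proof}

\section{Determining constellation geometry}

The stable bound orbits of Schwarzschild spacetime are \cite{Darwin}
\begin{equation}\label{orbit}
r=\frac{\ell}{1+e\cos\zeta},\qquad
\Big(\frac{d\zeta}{d\phi}\Big)^2=1-\frac{(6+2e\cos\zeta)M}{\ell},\qquad
\frac{d\phi}{d\tau}=\frac L{r^2},
\end{equation}
with $0\le e<1$, $\ell>(6+2e)M$ and angular momentum $L>0$. They stay in $r>4M$. Since $0<d\zeta/d\phi<1$, the ratio $\nu=\Omega^r/\Omega^\phi$ of the radial and angular frequencies lies in $(0,1)$.

For two satellites whose planes meet at an angle $I$, we measure $\phi_i$ from the line of nodes. Then
\begin{equation}\label{angle}
\mathbf n_1\cdot\mathbf n_2=\cos\phi_1\cos\phi_2+\cos I\sin\phi_1\sin\phi_2 .
\end{equation}
The unknowns are $M$, $I$, the four numbers $\ell_i,e_i$, the four phases $\zeta_i,\phi_i$ at $\tau=0$, and $\Delta t=t_2(0)-t_1(0)$. We identify $(\phi_1,\phi_2)$ with $(\phi_1+\pi,\phi_2+\pi)$, since this is the effect of the isometry $\mathbf n\mapsto-\mathbf n$.

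With $e_i>0$ and $0<I<\pi$ we obtain a connected 11-dimensional manifold $\cP$, whose points are isometry classes of pairs. Allowing also circular and coplanar orbits gives the parameter space $\overline\cP$. We write $f_x$ for the arrival function $f_{12}$ of $x\in\overline\cP$.

Let $\cP_0\subset\cP$ consist of the pairs for which
\begin{itemize}
\item[(i)] $b_*^{-1},\Omega_1^r,\Omega_1^\phi,\Omega_2^r,\Omega_2^\phi$ are independent over $\Q$;
\item[(ii)] no first signal from $\gamma_1$ to $\gamma_2$ has $\mathbf n_1=\pm\mathbf n_2$ at its end points.
\end{itemize}
This set has full measure. A rational relation that holds on a set of positive measure holds on all of $\cP$, by analyticity. That is impossible, because as $e\to0$ the frequencies tend to $\sqrt{M/\ell^3}\sqrt{1-6M/\ell}$ and $\sqrt{M/\ell^3}$, which together with $1$ are linearly independent functions of $\ell$. Condition (ii) can fail only between two node passages, so it excludes countably many $\Delta t$ once the other parameters are fixed.

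The receiver is slower than light. Hence the implicit function theorem applies to (\ref{link}), and $f_x(s)$ is analytic in $(x,s)$ wherever $\mathbf n_1\ne\pm\mathbf n_2$. For $x\in\cP_0$ it is analytic for all $s\in\R$.

\begin{prop}\label{pair}
If $x,x'\in\cP_0$ and $f_x=f_{x'}$ on an open interval, then $x=x'$.
\end{prop}

The difficulty is that the data mix the frequencies of the two satellites. We separate them by continuing the first signal analytically to signals that wind around the black hole. The photon orbit then acts as a third clock.

\begin{proof}
By analyticity $f_x=f_{x'}$ on $\R$, so Lemma \ref{hull} applies.

\smallskip
{\it Step 1: the signal surfaces.} In angle variables the satellites are
\[
t_i=u_i+\eta_i(\theta_i^r),\qquad r_i=r_i(\theta_i^r),\qquad \phi_i=\theta_i^\phi+h_i(\theta_i^r),
\]
with analytic $2\pi$-periodic functions $\eta_i,r_i,h_i$. Neither $r_i$ nor $h_i$ is constant. Signals depend on $u_1,u_2$ only through $u=u_2-u_1$. We therefore work in the space $E=\R\times\R^4$ of points $(u,\theta)$, where
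\[
V_1=\Gamma_1(-1,\Omega_1,0),\qquad V_2=\Gamma_2(1,0,\Omega_2).
\]
Set $G(\theta,\psi)=D(r_1,r_2,\psi)+\eta_1-\eta_2$. For $k\ge0$, let $\psi_k(\theta)\in[k\pi,(k+1)\pi]$ solve $\cos\psi_k=\mathbf n_1\cdot\mathbf n_2$. Define
\[
\Sigma_k=\{u=G(\theta,\psi_k(\theta))\},\qquad \Sigma=\bigcup_{k\ge0}\Sigma_k .
\]
The sheet $\Sigma_0$ describes the first signal. Different sheets meet only over the node set
\[
Z=\{\theta:\phi_1,\phi_2\in\pi\Z\}=Z_1\times Z_2,
\]
and they meet along the two-dimensional set
\[
S=\{(G(\theta,k\pi),\theta):\ k\ge1,\ \mathbf n_1=(-1)^k\mathbf n_2\}.
\]

Near a point of $S$, (\ref{angle}) gives to leading order
\begin{equation}\label{cone}
(\psi-k\pi)^2=\delta\phi_1^2+\delta\phi_2^2-2\cos I\,\delta\phi_1\delta\phi_2 .
\end{equation}
This form is positive definite and $\partial_\psi G>0$, so both sheets have a conical singularity there. Away from $S$ the sheets are analytic, except possibly $\Sigma_0$ over the collision set $\{\mathbf n_1=\mathbf n_2,\ r_1=r_2\}$. (At other points with $\psi_0=0$, use that $D$ is even and $\psi_0^2$ is analytic.) The collision set has dimension at most one. Thus $S$ is the two-dimensional part of the singular set of $\Sigma$, and $S\cap\Sigma_0$ is that of $\Sigma_0$. These descriptions are invariant under affine isomorphisms.

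No component of $Z$ is invariant under a line $\R v$ with $v\neq0$. Indeed, invariance means $v_i^\phi+v_i^r\,dh_i/d\theta_i^r\equiv0$, and $dh_i/d\theta_i^r$ is not constant. This has two consequences:
\begin{align}
&\Sigma_0+\R(0,v)=\Sigma_0\quad\Longrightarrow\quad v=0,\label{noline}\\
&Z+v\subset Z\quad\Longrightarrow\quad v\in2\pi\Q^4.\label{period}
\end{align}
For the first, apply the remark to the projection of $S\cap\Sigma_0$. For the second, the vectors in question form a closed subsemigroup of the torus $\R^4/2\pi\Z^4$, hence a closed subgroup. It contains no one-parameter subgroup, so it is finite.

\smallskip
{\it Step 2: a linear map between the two models.} Both constellations are non-resonant, so $\fh$ projects onto both angle spaces. If $(v,0)\in\fh$, then (\ref{same}) makes $\Sigma_0$ invariant under $\R(0,v)$, and $v=0$ by (\ref{noline}). The same applies to $(0,v')$. Hence $\fh$ is the graph of a matrix $B\in GL_4(\Q)$.

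Since $V_1/\Gamma_1+V_2/\Gamma_2=(0,\Omega)$, the image of $H$ in $E\oplus E'$ is spanned by $\fh$ and $(V_2,V_2')$. It is the graph of an isomorphism
\[
\Lambda(u,\theta)=(\lambda u,\ B\theta+uc),\qquad \Lambda V_i=V_i',\qquad\Lambda\Sigma_0=\Sigma_0',
\]
for some $c=(c_1,c_2)\in\R^2\times\R^2$. In terms of the $2\times2$ blocks of $B$, the equations $\Lambda V_i=V_i'$ give
\begin{equation}\label{shear}
c_1=-B_{12}\Omega_2,\qquad c_2=B_{21}\Omega_1 .
\end{equation}

\smallskip
{\it Step 3: continuation to all sheets.} On the open set $\mathcal U'=\{u>G'(\theta,0)\}$, the equation $u=G'(\theta,\psi)$ has a unique positive solution $\Psi'(u,\theta)$, which is analytic. The function
\[
\mathcal E'=\cos\Psi'-\mathbf n_1'\cdot\mathbf n_2'
\]
is analytic on $\mathcal U'$, with zero set $\Sigma'\cap\mathcal U'$.

A point of $\Sigma_k$ with $k\ge1$ lies either strictly above $\Sigma_0$ or in $S\cap\Sigma_0$. Since $\lambda>0$, its image lies strictly above $\Sigma_0'$ or in $S'\cap\Sigma_0'$, and so in $\mathcal U'$. Thus $\mathcal E'\circ\Lambda$ is analytic near every $\Sigma_k$ with $k\ge1$. It vanishes on $\Sigma_0$ wherever it is defined.

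Suppose it vanishes on $\Sigma_{k-1}$. Choose $\theta_*$ with $\psi_k(\theta_*)=k\pi$, and a line $\theta(\epsilon)=\theta_*+\epsilon v$ not tangent to $Z$. By (\ref{cone}), the equation $\cos\psi=\mathbf n_1\cdot\mathbf n_2$ has an analytic solution $\psi(\epsilon)$ that crosses $k\pi$ with positive derivative. The analytic arc $(G(\theta(\epsilon),\psi(\epsilon)),\theta(\epsilon))$ passes from $\Sigma_{k-1}$ to $\Sigma_k$, so $\mathcal E'\circ\Lambda$ vanishes on all of it. As $v$ varies, these arcs cover an open part of $\Sigma_k$. That sheet is an analytic graph over the connected dense set $\R^4\setminus Z$, so the function vanishes on $\Sigma_k$.

By induction $\Lambda\Sigma\subset\Sigma'$, and equality follows by symmetry. Therefore $\Lambda S=S'$.

\smallskip
{\it Step 4: separating the satellites.} Fix $z\in Z'$ and choose points $(u_k',z)\in S'$ with $u_k'\to\infty$. Their preimages $(u_k,\theta_k)\in S$ have $u_k\to\infty$. By Lemma \ref{delay}, the next point of $S$ over $\theta_k$ is $(u_k+\delta_k,\theta_k)$, where $\delta_k$ tends to $2\pi b_*$. Applying $\Lambda$ gives $z+\delta_kc\in Z'$. In the limit, $Z'+2\pi b_*c\subset Z'$.

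By (\ref{period}), $b_*c\in\Q^4$. Condition (i) and (\ref{shear}) now force $B_{12}=B_{21}=0$ and $c=0$. Hence
\[
B_{ii}Z_i=Z_i',\qquad B_{ii}\Gamma_i\Omega_i=\Gamma_i'\Omega_i' .
\]
In other words, $\gamma_i$ and $\gamma_i'$ pass through the nodes at the same clock readings.

\smallskip
{\it Step 5: each orbit, and the mass.} Fix $i$ and drop the index. Regard proper time as a function of angle:
\[
\tau(\phi)=\beta\phi+P(\nu\phi),
\]
where $\beta$ is constant and $P$ has least period $2\pi$, because $d\tau/d\phi=r^2/L$. After shifting $\phi'$ by a multiple of $\pi$, Step 4 says that $\tau(k\pi)=\tau'(k\pi)$ for all $k\in\Z$. Hence $\beta=\beta'$ and $P(k\pi\nu)=P'(k\pi\nu')$.

Let $K$ be the closed subgroup of $(\R/2\pi\Z)^2$ generated by $(\pi\nu,\pi\nu')$. It projects onto both circles, since $\nu$ and $\nu'$ are irrational. On $K$ we have $P(\alpha)=P'(\alpha')$. As both periods are least periods, $K$ meets each axis trivially. It is therefore the graph of an automorphism of the circle, $\alpha'=\pm\alpha$. Since $\pi\nu$ and $\pi\nu'$ lie in $(0,\pi)$, the sign is positive. Thus $\nu=\nu'$, $P=P'$, and $\tau(\phi)=\tau'(\phi)$ for all $\phi$.

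Both orbits then have the same non-constant function $y=(d\tau/d\phi)^{-1/2}=\sqrt L/r$. It obeys the orbit equation
\[
d^2y/d\phi^2+y=ML^{-3/2}+3ML^{-1/2}y^2 .
\]
The two coefficients on the right must agree. This gives $L=L'$, $M=M'$ and $r(\tau)=r'(\tau)$.

\smallskip
{\it Step 6: the relative position.} Undoing the shifts, we have $\phi_i'(\tau)=\phi_i(\tau)+m_i\pi$ with $m_i\in\Z$, and $t_i'(\tau)-t_i(\tau)$ is constant. So $\lambda=1$ and $B\Omega=\Omega'=\Omega$. As $B$ is rational, $B=1$ and $\Sigma_0=\Sigma_0'$.

The conical points of these two surfaces lie over the same angles, so $m_1+m_2$ is even. They have the same heights, so $\Delta t=\Delta t'$. Now $G=G'$, and strict monotonicity in $\psi$ gives $\psi_0=\psi_0'$. By (\ref{angle}), $I=I'$.
\end{proof}

\section{Counting the signals: a Schwarzschild case}

In an analytic family of Schwarzschild or Kerr constellations, $f_{ij}(s)$ is a continuous subanalytic function of the parameters. Indeed, it is the least $\sigma$ for which $\exp_{\gamma_i(s)}k=\gamma_j(\sigma)$ has a future null or zero solution $k$, and locally in the parameters the pairs $(k,\sigma)$ that matter lie in a compact set.

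A continuous subanalytic map is analytic on each stratum of a locally finite subanalytic stratification \cite{DM}. In particular, it is analytic on an open set of full measure. Between manifolds of equal dimension, it sends null sets to null sets.

\begin{lem}\label{rank}
Let a countable family of continuous subanalytic functions on an analytic $d$-manifold separate the points of a subset of full measure. Then the points near which some $d$ of the functions are analytic coordinates form a dense open set.
\end{lem}

\begin{proof}
In a given open set, take a largest subfamily that is analytic with independent differentials near some point. Call it $y$, and complete it to coordinates $(y,z)$ on a small box. By maximality, every function $F$ of the family has $\partial_zF=0$ wherever it is analytic. Almost every line parallel to a $z$-axis meets the lower-dimensional strata of $F$ in a discrete set. By continuity, $F$ is therefore independent of $z$. If any coordinate $z$ were present, Fubini's theorem would give two points of the full measure subset with the same $y$, and these would not be separated.
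\end{proof}

Let the first satellite emit at prescribed clock readings $s_1,\dots,s_{12}$, and put
\[
F_k(x)=(f_x(s_1),\dots,f_x(s_k)).
\]
The passage from a whole function to finitely many generic samples is a dimension count of the kind used in identifiability theory \cite{Sontag}.

\begin{thm}\label{twelve}
Let $J$ be any open interval. For almost every $(s_1,\dots,s_{12})\in J^{12}$ the following hold.
\begin{itemize}
\item[(a)] For almost every $x\in\cP$, the only $x'\in\overline\cP$ with $F_{12}(x')=F_{12}(x)$ is $x$, and $F_{11}$ is an analytic chart near $x$. Thus $\chi^2(x')=|F_{12}(x')-F_{12}(x)|^2$ has exactly one zero, where its Hessian is positive definite.
\item[(b)] For all $x$ in some non-empty open subset of $\cP$, there is an $x'\neq x$ in $\cP$ with $F_{11}(x')=F_{11}(x)$.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition \ref{pair}, the functions $x\mapsto f_x(s)$ with $s\in J\cap\Q$ separate the points of $\cP_0$. Let $\cP_1$ be the dense open set given by Lemma \ref{rank}.

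Let $\mathcal D\subset\cP\times J^{11}$ be the open set on which none of the eleven signals has $\mathbf n_1=\pm\mathbf n_2$. The Jacobian of $F_{11}$ is analytic on $\mathcal D$. Every component of $\mathcal D$ contains a set $\{x\}\times J^{11}$ with $x\in\cP_0\cap\cP_1$, so the Jacobian vanishes identically on no component. By Fubini's theorem, for almost every $(s_1,\dots,s_{11})$ the map $F_{11}$ is a local analytic diffeomorphism almost everywhere. Fix such readings.

Let $\mathcal N\subset\overline\cP$ consist of the points that are outside $\cP_0$ or at which $F_{11}$ is not a local analytic diffeomorphism. This set is null, hence so is $F_{11}(\mathcal N)$, and hence so is $F_{11}^{-1}(F_{11}(\mathcal N))$. For $x$ outside the last set, the fibre of $F_{11}$ through $x$ consists of isolated points of $\cP_0$. It is therefore countable.

For each $x'\ne x$ in that fibre, $f_{x'}-f_x$ is a non-zero analytic function by Proposition \ref{pair}. All but countably many $s_{12}$ thus distinguish $x$ from every such $x'$. The set of $(x,s_1,\dots,s_{12})$ for which uniqueness fails is $\sigma$-compact, hence measurable, and Fubini's theorem gives (a). Part (b) is proved in Appendix A.
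\end{proof}

The winding rays occur only in the proof. The theorem applies equally outside an opaque spherical body, provided the twelve direct rays miss it. It also locates a constellation large enough to serve users.

\begin{cor}
Consider $N\ge3$ satellites on stable bound Schwarzschild orbits. Let $\gamma_1$ broadcast twelve pulses at readings as in Theorem \ref{twelve}, and let $\gamma_2$ broadcast one pulse at a prescribed reading. For almost every such constellation, the arrival readings determine the mass and all $N$ worldlines up to a single isometry.
\end{cor}

\begin{proof}
Each pair $(\gamma_1,\gamma_j)$ is determined up to isometry. The only non-trivial isometry that fixes $\gamma_1$ pointwise is the reflection in its orbital plane. Once $\gamma_1$ and $\gamma_2$ are fixed, there are thus two candidates for each other $\gamma_j$. Generically, neither end point of the signal from $\gamma_2$ to $\gamma_j$ lies in that plane. Reflecting $\gamma_j$ then changes $\mathbf n_2\cdot\mathbf n_j$ and nothing else in (\ref{link}), so the mirror candidate is excluded.
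\end{proof}

\section{Determining the gravitational field}

We return to a general stationary spacetime. Each satellite now has $m=n-1$ angles; one with fewer can be given dummy angles. Let $R_i=X_i(W_i)$, and let $U_i$ be the image of the set where $dX_i$ is invertible. The set $U_i$ is open and invariant under time translations. We say that the satellite {\it sweeps} $R_i$ if $dX_i$ is invertible on a dense set.

A {\it symmetry algebra} of a constellation is an abelian algebra $\fg$ of complete Killing fields containing $\partial_t$, together with injective linear maps $\xi\mapsto\xi_i\in W_i$ such that $dX_i(\xi_i)=\xi$. We regard $\fg$ as a subspace of $W$. It is {\it full} if every Killing field on a connected open subset of some $U_i$ is the restriction of an element of $\fg$. The algebra $\R\partial_t$ is always available, and it is full when the metric has no other local symmetry.

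\begin{thm}\label{field}
Let three satellites in a stationary spacetime be non-resonant, sweep their regions, and have a full symmetry algebra $\fg$. Let any three satellites in a stationary spacetime of the same dimension have the same six arrival functions, and a symmetry algebra $\fg'$ with $\dim\fg'\ge\dim\fg$.

Then there are linear isomorphisms $L_i:W_i\longrightarrow W_i'$ with $L_iV_i=V_i'$, and a bijection $\Phi:\bigcup R_i\longrightarrow\bigcup R_i'$ with $\Phi\circ X_i=X_i'\circ L_i$. The map $\Phi$ is an isometry from $\bigcup U_i$ onto $\bigcup U_i'$, and $\Phi(\gamma_i(\tau))=\gamma_i'(\tau)$ for all $\tau$.
\end{thm}

When $\fg=\R\partial_t$, the condition on $\fg'$ is automatic. The proof needs two lemmas, which follow the idea of \cite{KLU} that an open set of observers determines a source and its light cone.

We use two standard facts of causal theory \cite{BEE}. A causal curve with a corner has chronologically related end points. In a globally hyperbolic spacetime, the null cut parameter $\sup\{s:p\to\exp_p(sk)\}$ is lower semicontinuous in $(p,k)$.

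\begin{lem}\label{sources}
Let $p$ be an event, and let $U$ be a non-empty open set invariant under time translations. There are $\epsilon>0$ and a non-empty open subset $\mathcal K$ of the future null cone at $p$ such that, for $k\in\mathcal K$, the ray $\exp_p(sk)$ is achronal on $[-\epsilon,1+\epsilon]$ and lies in $U$ on $[1,1+\epsilon]$.

Moreover, the set $\{q\in U:p\to q\}$ determines $p$. So does the set $\{q\in U:q\to p\}$.
\end{lem}

\begin{proof}
Take a line $\R\times\{\mathbf x\}\subset U$ that misses $p$. It starts outside $J^+(p)$ and ends in $I^+(p)$, so it contains an event that receives the first signal from $p$. Moving slightly back along the ray gives a point of $U$ strictly before the cut point. Lower semicontinuity, applied to the initial data at $s=-\epsilon$, gives $\mathcal K$.

Suppose $\tilde p$ has the same set of receivers as $p$. For $k\in\mathcal K$ put $q=\exp_pk$ and $q_+=\exp_p((1+\epsilon)k)$. Then $\tilde p\to q$ and $\tilde p\to q_+$. The path from $\tilde p$ through $q$ to $q_+$ has no corner, so $\tilde p$ lies on the geodesic determined by $k$.

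If $\tilde p\ne p$, take two non-proportional vectors in $\mathcal K$. Follow the first geodesic from the earlier of $p,\tilde p$ to the later, and then the second geodesic to its point $q_+$. This path has a corner, which contradicts $p\to q_+$ or $\tilde p\to q_+$. The last statement follows by time reversal.
\end{proof}

\begin{lem}\label{metric}
Let satellites $i$ and $j$ sweep their regions. Let $Y_i,Y_j$ be smooth maps from $W_i,W_j$ to a stationary spacetime $(\mathcal M',g')$ of dimension $n$, with $dY_i(V_i)$ future unit timelike. Suppose that each of the relations $\to$ and $\ll$ holds for $(X_i(w_i),X_j(w_j))$ exactly when it holds for $(Y_i(w_i),Y_j(w_j))$. Then $Y_i^*g'=X_i^*g$.
\end{lem}

\begin{proof}
Fix $w$ where $dX_i$ is invertible, and put $p=X_i(w)$ and $p'=Y_i(w)$. Take $\mathcal K$ from Lemma \ref{sources} with $U=U_j$. For $k\in\mathcal K$ write $q=\exp_pk=X_j(w_j)$ and $q'=Y_j(w_j)$. Then $p'\to q'$.

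Events $q$ with the same $q'$ receive first signals from the same events of $U_i$, so they coincide by Lemma \ref{sources}. After shrinking $\mathcal K$ we may therefore assume $q'\neq p'$. Let $k'$ be the initial tangent of a ray from $p'$ to $q'$. Define linear forms on $W_i$ by
\[
\mu(v)=g(k,dX_iv),\qquad \mu'(v)=g'(k',dY_iv).
\]
Neither vanishes on $V_i$.

Light cones are smooth away from the vertex in a convex neighbourhood. Hence, if $\mu'(v)>0$, then $Y_i(w+\delta v)\ll q'$ for small $\delta>0$, and so $X_i(w+\delta v)\ll q$. Likewise, if $\mu(v)<0$, then $\exp_p(-\epsilon k)\ll X_i(w+\delta v)$ for small $\delta>0$. No $v$ satisfies both inequalities, because the ray is achronal. So $\mu$ and $\mu'$ are proportional.

As $k$ varies, the forms $\mu$ fill an open part of the null cone of $(X_i^*g)^{-1}$. They span $W_i^*$, so $dY_i$ is invertible at $w$, and they are also null for $(Y_i^*g')^{-1}$. For $n\ge3$ an open part of a null cone determines the quadratic form up to a factor. The factor is $1$, since $V_i$ is a unit vector for both metrics. The equality extends to all $w$ by density.
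\end{proof}

\begin{proof}[Proof of Theorem \ref{field}]
Enlarge the space $H$ of Lemma \ref{hull} by adding $\fg\oplus\fg'$. The conclusions of that lemma remain true, because these translations act by isometries. We claim that, for $i\neq j$,
\begin{equation}\label{claim}
(v,v')\in H,\quad v_i'=v_j'=0\quad\Longrightarrow\quad (v_i,v_j)=(\xi_i,\xi_j)\ \text{ for some }\xi\in\fg .
\end{equation}
Since $H$ projects onto $W$, the relations between $X_i(w_i)$ and $X_j(w_j)$ are invariant under translation along $(v_i,v_j)$. Apply Lemma \ref{metric} to $Y_i=X_i(\cdot+sv_i)$ and $Y_j=X_j(\cdot+sv_j)$. It shows that $v_i$ is a Killing field of $X_i^*g$, so $v_i=\xi_i$ by fullness. Subtracting $(\xi,0)$, we see that $X_j(w)$ and $X_j(w+s(v_j-\xi_j))$ receive first signals from the same events of $U_i$. They coincide by Lemma \ref{sources}. Hence $v_j=\xi_j$, which proves (\ref{claim}).

Let $\overline H$ be the image of $H$ in $W/\fg\oplus W'/\fg'$. It projects onto $W/\fg$. By (\ref{claim}) for the pairs $(1,2)$ and $(2,3)$, it projects injectively to $W'/\fg'$. Since $\dim W'/\fg'\le\dim W/\fg$, it is the graph of an isomorphism.

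Let $\{i,j,k\}=\{1,2,3\}$ and $v'\in W_k'$. Choose $v$ with $(v,v')\in H$. By (\ref{claim}) we can subtract an element of $\fg$ to arrange $v\in W_k$. Since $W_k\cap\fg=0$ and $W_k'\cap\fg'=0$, this defines an injective linear map $W_k'\longrightarrow W_k$, hence an isomorphism. Let $L_k$ be its inverse. Then $L_kV_k=V_k'$, and the graph of $L_1\oplus L_2\oplus L_3$ lies in $H$.

Lemma \ref{metric} now gives $(X_i'\circ L_i)^*g'=X_i^*g$. In particular the primed satellites also sweep their regions, and $L_i$ matches the points where $dX_i$ and $dX_i'$ are invertible.

Finally, suppose $X_i(w)=X_j(\tilde w)$, where now $i=j$ is allowed, and choose $k\ne i,j$. By (\ref{same}), the events $X_i'(L_iw)$ and $X_j'(L_j\tilde w)$ have the same receivers in $U_k'$. They coincide by Lemma \ref{sources}. The converse holds in the same way. So $\Phi$ is well defined and bijective, and it is an isometry on $\bigcup U_i$.
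\end{proof}

\section{Applying the theorem: a Kerr case}

We treat two families of three satellites at once.
\begin{itemize}
\item The Kerr exterior with unknown $0<a<M$. The orbits are stable, bound, eccentric, and neither equatorial nor polar. In the usual parameters \cite{SW}, $0<e<1$, $0<|\cos\iota|<1$, and $\ell$ exceeds its value on the separatrix.
\item The 2+1 model of \cite{CFFMO}, that is, the equatorial slice of Schwarzschild spacetime, with unknown $M$ and eccentric orbits (\ref{orbit}).
\end{itemize}
Let $\cQ$ be the manifold of isometry classes in either family, clock origins included. Its dimension is 21 in the first case and 14 in the second. We give it any Riemannian metric and let $\operatorname{dist}$ be the distance, truncated at $1$.

\begin{thm}\label{kerr}
\begin{itemize}
\item[(a)] Almost every $x\in\cQ$ is non-resonant. A non-resonant $x$ is the only point of $\cQ$ with its six arrival functions.
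\item[(b)] Let $\mathcal C\subset\cQ$ be compact. Every point of a dense open subset of the interior of $\mathcal C$ has a neighbourhood $O$, a finite list $F$ of readings $f_{ij}(s)$, and a constant $C$ such that
\[
\operatorname{dist}(x,x')\le C\,|F(x)-F(x')|\qquad\text{for all }x\in O,\ x'\in\mathcal C .
\]
\end{itemize}
\end{thm}

\begin{proof}
(a) The frequencies are analytic in the parameters. An integer relation $\sum k_i\cdot\Omega_i=0$ on a set of positive measure thus holds on a whole component of the parameter space. Sending two satellites to infinity gives $k_i\cdot\Omega_i\equiv0$ for the remaining one. As $\ell\to\infty$, the periastron advance and the Lense--Thirring precession are
\[
\frac{\Omega^\vartheta-\Omega^r}{\Omega^r}\sim\frac{3M}{\ell},\qquad
\frac{\Omega^\phi\mp\Omega^\vartheta}{\Omega^r}\sim\frac{2a\sqrt M}{\ell^{3/2}},
\]
where $\vartheta$ is the polar angle and the upper sign is for prograde orbits. So $\Omega^r$ and these two differences have three distinct orders, and $k_i=0$. In dimension 2+1 only the first formula is needed, with $|\Omega^\phi|$ in place of $\Omega^\vartheta$.

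Away from the radial and polar turning points, the momentum is locally a smooth function of position on the invariant manifold of an orbit. Hence each satellite sweeps its region. The fields $\partial_t$ and $\partial_\phi$ act by translation of the angle variables \cite{HF}, and the algebra they span is full by Appendix B.

Let $x'$ have the same arrival functions as a non-resonant $x$. By Theorem \ref{field} and Appendix B, the black hole parameters agree, and $X_i'\circ L_i=\Phi_i\circ X_i$ on an open set for some global isometry $\Phi_i$. By analyticity this holds on all of $W_i$. For $p\in R_i$ and $q\in U_j$ we then have $p\to q$ exactly when $\Phi_j^{-1}\Phi_ip\to q$. Lemma \ref{sources} gives $\Phi_i=\Phi_j$ on $R_i$, hence everywhere. So $x'=x$.

(b) By (a), Lemma \ref{rank} applies to the readings $f_{ij}(s)$ with $s\in\Q$. Non-resonant points $x_0$ at which finitely many readings form a chart are therefore dense. Such a chart is bi-Lipschitz on a small open ball $\mathcal B$ about $x_0$. By (a) and compactness, finitely many further readings keep $F(\mathcal C\setminus\mathcal B)$ at a positive distance from $F(x_0)$. By continuity this persists for $x$ in a neighbourhood $O\subset\mathcal B$ of $x_0$. The two bounds together give the inequality.
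\end{proof}

Theorem \ref{field} also gives an exact form of the self-diagnosis proposed in \cite{CFFMO}. Suppose three satellites in an unknown four-dimensional stationary field satisfy its hypotheses with $\dim\fg\le2$. If some Kerr constellation fits all their signals, then the field is isometric to a part of Kerr on the regions they sweep. A wrong choice of orbits cannot hide a deviation of the metric in those regions.

\section{Conclusions and perspectives}

The clock readings of an autonomous constellation generically have one interpretation. In a Schwarzschild field, two satellites and twelve signals are enough, and for generic emission readings twelve is the least number that works. With three satellites, the readings determine a stationary metric on the swept regions without any model for it.

Several limits should be kept in mind. The uniqueness statements concern exact data. We prove local Lipschitz stability but do not estimate the constants, which must deteriorate as the interval $J$ shrinks. Nor do we show that a particular minimizer finds the zero of $\chi^2$.

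Our signals are emitted at prescribed clock readings, whereas those of \cite{CFFMO} form a tree of mirrored signals. The hardware is the same, but we have not proved that a single such tree suffices.

Theorems \ref{field} and \ref{kerr}(a) use unlimited records on unobstructed links, and Theorem \ref{kerr}(b) gives no bound on the number of signals or on their time span. It remains open whether two satellites and a short interval suffice in Kerr spacetime.

\section*{Appendix A: eleven signals}

We prove Theorem \ref{twelve}(b). The idea is that, for widely spaced signals, a small change of the frequencies can shift every sampled phase by nearly a whole number of turns.

Put $\kappa=\Gamma_1/\Gamma_2$ and $\omega=\Gamma_1\Omega$. Let $\Xi(x,\theta)$ be the number $\sigma$ with $(0,\theta)+\sigma V_2\in\Sigma_0$. Since $sV_1+\kappa sV_2=(0,s\omega)$,
\[
f_x(s)=\kappa s+\Xi(x,s\omega).
\]
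The function $\Xi$ is continuous, and it is periodic and Lipschitz in $\theta$. It is analytic unless the corresponding signal joins two nodes, which for fixed $x$ happens on a null set of $\theta$.

The map $(\kappa,\omega)$ has generic rank $\rho\ge2$, because $\omega_1^\phi$ is non-constant and independent of $\ell_2$, while $\omega_2^\phi$ varies with $\ell_2$. Choose $x_0\in\cP_0\cap\cP_1$ near which the rank is $\rho$, and write $\kappa_0,\omega_0$ for the values there. Take coordinates $(y,z)\in\R^\rho\times\R^{11-\rho}$ centred at $x_0$ in which $(\kappa,\omega)$ is an immersion depending on $y$ alone. With differentials taken at $x_0$, define
\[
\mathcal G_j(y,z)=s_j\,d\kappa(y)+\Xi\big((0,z),\ s_j\omega_0+s_j\,d\omega(y)\big),\qquad j=1,\dots,11 .
\]
The derivative of $\mathcal G_j$ at $0$ in the direction $(y,z)$ is the value at $s=s_j$ of the analytic function
\begin{equation}\label{lin}
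s\,\big[d\kappa(y)+\partial_\theta\Xi(x_0,s\omega_0)\cdot d\omega(y)\big]+\partial_z\Xi(x_0,s\omega_0)\cdot z .
\end{equation}

Suppose (\ref{lin}) vanishes for all $s$. Divide by $s$, and let $s\to\infty$ so that $s\omega_0$ tends modulo $2\pi$ to any point $\theta$ where $\Xi$ is analytic. We find that the bracket vanishes at almost every $\theta$. Averaging over the torus gives $d\kappa(y)=0$. Then $\Xi(x_0,\cdot)$, and hence $\Sigma_0$, is invariant along $d\omega(y)$. By (\ref{noline}), $d\omega(y)=0$, so $y=0$. The remaining term is $\partial_zf_x(s)\cdot z$, and $z=0$ because $x_0\in\cP_1$.

The functions (\ref{lin}) thus form an 11-dimensional space of analytic functions. It follows that, for almost every $(s_1,\dots,s_{11})$, the map $\mathcal G$ is a diffeomorphism on a small closed ball $\mathcal B$ about $0$.

Since $\rho\ge2$, there is a vector $\bar y\ne0$ with $d\kappa(\bar y)=0$. By recurrence on a torus, we can replace it by a large multiple for which all $s_j\,d\omega(\bar y)$ are as close to $2\pi\Z^4$ as we wish. Then $\mathcal B$ and $\mathcal B+(\bar y,0)$ are disjoint, and $\mathcal G(y+\bar y,z)$ is uniformly as close as we wish to $\mathcal G(y,z)$ on $\mathcal B$.

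Again by recurrence, choose $T_k\to\infty$ such that every $T_ks_j\omega_0$ tends to $s_j\omega_0$ modulo $2\pi$. Then, locally uniformly,
\[
\lim_{k\to\infty}\big[f_{(y/T_k,\,z)}(T_ks_j)-\kappa_0T_ks_j\big]=\mathcal G_j(y,z).
\]
By stability of the Brouwer degree, for large $k$ the images of both balls under the map in brackets contain a common neighbourhood of $\mathcal G(0)$. So a non-empty open set of constellations is ambiguous for the readings $T_ks_j$.

Finally, dividing $M$, $\ell_i$ and $\Delta t$ by $T_k$ is a diffeomorphism of $\cP$ that turns $f_x(s)$ into $f_x(T_ks)/T_k$. It carries this open set to one that is ambiguous for the readings $s_j$. \qed

\section*{Appendix B: local isometries}

Consider an isometry between small connected open subsets of two spacetimes in one of the families of Section 7. In the Kerr case take them away from the axis and the equator. We recall why the black hole parameters must agree and the map must extend to a global isometry.

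In Kerr spacetime, the Weyl invariant $-M(r-ia\cos\vartheta)^{-3}$ is preserved up to complex conjugation. Put $\alpha=M^{-1/3}r$ and $\beta=M^{-1/3}a\cos\vartheta$. Since $|\beta|<\alpha$, the invariant determines $\alpha$ and $|\beta|$. The identity
\[
(\alpha^2+\beta^2)\,|\nabla\alpha|^2=M^{-2/3}\alpha^2-2\alpha+M^{-4/3}a^2
\]
then determines $M$ and $a$.

After composing with the equatorial reflection if necessary, the map preserves $r$, $\vartheta$ and their gradients. So $(t',\phi')$ depends only on $(t,\phi)$. With $\Delta=r^2-2Mr+a^2$, its Jacobian preserves the tensor
\[
-\Delta^{-1}\big((r^2+a^2)\partial_t+a\partial_\phi\big)^2+2a\,\partial_t\partial_\phi+a^2\sin^2\vartheta\,\partial_t^2+\sin^{-2}\vartheta\,\partial_\phi^2
\]
for an open set of $(r,\vartheta)$. The functions $1$, $\sin^2\vartheta$ and $\sin^{-2}\vartheta$ are linearly independent, so $\partial_t$ and $\partial_\phi$ are each preserved up to sign. The mixed coefficient $-4Mar/\Delta$ is non-zero, so the signs agree, and time orientation makes them positive. The map is a translation in $t$ and $\phi$.

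In the 2+1 model, $R_{ab}R^{ab}=6M^2/r^6$ determines $\alpha$, and $|\nabla\alpha|^2=M^{-2/3}-2/\alpha$ determines $M$. The Jacobian of $(t,\phi)\mapsto(t',\phi')$ preserves $-A\,dt^2+r^2d\phi^2$ for an interval of $r$. The map is therefore a translation in $t$ and $\phi$, possibly composed with $\phi\mapsto-\phi$.

Applied to local flows, this shows that in both families every local Killing field is a constant combination of $\partial_t$ and $\partial_\phi$.

\begin{thebibliography}{99}

\bibitem{CFFMO} S. Carloni, L. Fatibene, M. Ferraris, R.G. McLenaghan, A. Orizzonte, {\it Relativistic GPS in 3-dimensions}, arXiv:2309.00865.

\bibitem{rPS} S. Carloni, L. Fatibene, M. Ferraris, R.G. McLenaghan, P. Pinto, {\it Discrete relativistic positioning systems}, Gen. Rel. Grav. {\bf 52} (2020); arXiv:1805.04741.

\bibitem{ABC} A. \v Cade\v z, U. Kosti\'c, P. Delva, S. Carloni, {\it Mapping the spacetime metric with a global navigation satellite system, extension of study: recovering of orbital constants using inter-satellites links}, ESA Ariadna Final Report 09/1301 CCN (2011).

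\bibitem{Kostic} U. Kosti\'c, M. Horvat, S. Carloni, P. Delva, A. Gomboc, {\it An autonomous reference frame for relativistic GNSS}, arXiv:1401.4706.

\bibitem{Qin} T. Qin, D. Qiao, M. Macdonald, {\it Relative orbit determination using only intersatellite range measurements}, J. Guid. Control Dyn. {\bf 42} (2019) 703.

\bibitem{Coll} B. Coll, J.J. Ferrando, J.A. Morales, {\it Positioning with stationary emitters in a two-dimensional space-time}, Phys. Rev. D {\bf 74} (2006) 104003.

\bibitem{Tarantola} A. Tarantola, L. Klimes, J.M. Pozo, B. Coll, {\it Gravimetry, relativity, and the global navigation satellite systems}, arXiv:0905.3798.

\bibitem{Nayeri} A. Nayeri, {\it Relativistic time transfer for interplanetary navigation: foundations, optical geometry, and inverse problems}, arXiv:2612.45711.

\bibitem{KLU} Y. Kurylev, M. Lassas, G. Uhlmann, {\it Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations}, Invent. Math. {\bf 212} (2018) 781.

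\bibitem{Churilov} M. Churilov, {\it Optical and ADM tomography from directed causal arrival times}, arXiv:2611.14554.

\bibitem{HF} T. Hinderer, \'E.\'E. Flanagan, {\it Two timescale analysis of extreme mass ratio inspirals in Kerr. I. Orbital motion}, Phys. Rev. D {\bf 78} (2008) 064028.

\bibitem{GW} G.W. Gibbons, M.C. Werner, {\it Applications of the Gauss--Bonnet theorem to gravitational lensing}, Class. Quantum Grav. {\bf 25} (2008) 235009.

\bibitem{BM} V. Bozza, L. Mancini, {\it Time delay in black hole gravitational lensing as a distance estimator}, Gen. Rel. Grav. {\bf 36} (2004) 435.

\bibitem{Darwin} C. Darwin, {\it The gravity field of a particle. II}, Proc. R. Soc. Lond. A {\bf 263} (1961) 39.

\bibitem{DM} L. van den Dries, C. Miller, {\it Geometric categories and o-minimal structures}, Duke Math. J. {\bf 84} (1996) 497.

\bibitem{Sontag} E.D. Sontag, {\it For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification}, J. Nonlinear Sci. {\bf 12} (2002) 553.

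\bibitem{BEE} J.K. Beem, P.E. Ehrlich, K.L. Easley, {\it Global Lorentzian Geometry}, 2nd ed., Marcel Dekker (1996); see Chapter 9 for the null cut locus.

\bibitem{SW} L.C. Stein, N. Warburton, {\it The location of the last stable orbit in Kerr spacetime}, Phys. Rev. D {\bf 101} (2020) 064007.

\end{thebibliography}
\end{document}
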